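\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Scheme-independent electric-magnetic duality anomalies in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when electric-magnetic duality can survive the renormalization of composite operators in curved spacetime. For a free field strength of any degree, local and covariant schemes that respect the Leibniz rule and the Bianchi identity can preserve duality if and only if the spacetime dimension $D$ is odd. For every even $D\geq4$ we compute in closed form an infinite sequence of duality anomalies that depend neither on the state nor on the scheme. For the Maxwell field they occur in spacetimes with vanishing Pontryagin density. The anomaly previously found in Friedmann universes, by contrast, can be removed.
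\end{abstract}

\maketitle

\section{Introduction and summary}

A free $q$-form field strength in $D$ dimensions obeys $dF=0$ and $d{*F}=0$. The Hodge transformation $F\to *F$ exchanges these equations, and so identifies the theory with that of a $(D-q)$-form. For $D=4$ and $q=2$ this is the electric-magnetic duality of Maxwell theory, which holds classically in any gravitational background \cite{DT}. Other examples are the duality of a massless scalar in two dimensions and the equivalence of a scalar with a two-form potential in four. The transformation respects the commutation relations. It can fail, however, for products of fields at one point, which have to be renormalized.

Agullo, Landete and Navarro-Salas \cite{ALN} found such a failure. Using adiabatic subtraction in a spatially flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe, they obtained $\langle\vec E^2\rangle\neq\langle\vec B^2\rangle$ in a duality-invariant vacuum. They left open whether another scheme could restore the symmetry, and expected that it could not. Later work found an anomaly in the Noether current of duality rotations, proportional to the Pontryagin density $R_{\mu\nu\alpha\beta}{}^*\!R^{\mu\nu\alpha\beta}$ \cite{ARN,delRio}. The same density appears in $\langle F_{\mu\nu}{}^*\!F^{\mu\nu}\rangle$ \cite{DKVZ}. For general $D$ and $q$, attention has centered on partition functions \cite{DvN,Witten,DMW}. Their duality anomaly vanishes in odd dimensions and can be absorbed into a local counterterm in even dimensions \cite{DMW}.

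In this paper we settle the question of \cite{ALN}, for all $D\geq2$ and $1\leq q\leq D-1$. We consider all local and covariant schemes that obey the Leibniz rule. Their counterterms may be arbitrary smooth functions of the curvature and its derivatives, and we call a scheme {\em standard} if they are polynomials of the canonical dimension. The answer depends on one further condition:
\begin{quote}
(B) The Bianchi identity $dF=0$ holds inside renormalized products.
\end{quote}
This is automatic when the subtractions are made in the correlator of the potential and $F=dA$ is computed afterwards. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\em There exist schemes for the $q$-form and the $(D-q)$-form that obey} (B) {\em and preserve duality in all spacetimes if and only if $D$ is odd.}
\medskip

For even $D\geq4$ the proof is quantitative. In the universes $ds^2=-dt^2+t^2h$, with $h$ any metric on a closed manifold, we find a sequence of quadratic operators with $2j+1$ derivatives and compute their scheme-independent anomalies, Eq.~(\ref{Nj}). For the Maxwell field, the first member of the sequence gives
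\be\label{headline}
\Big\langle\int\! dV\,\vec B\cdot\nabla\times\vec E\Big\rangle
=\frac{1}{320\pi^2\,t}\int\! dV\,C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}
\ee
in every duality-invariant state and every standard scheme obeying (B). The integrals run over a slice of constant $t$, and $C_{\mu\nu\alpha\beta}$ is the Weyl tensor. The operator on the left is odd under duality, so the symmetry would require it to have zero expectation value. The Pontryagin density of these spacetimes vanishes identically, so this anomaly is distinct from those of \cite{ARN,DKVZ}.

Two further results show the limits of the theorem. If (B) is dropped, a duality-preserving scheme always exists. Also, for the Maxwell field there is a standard scheme obeying (B) that preserves duality in all conformally flat spacetimes. The expectation of \cite{ALN} is thus correct under (B), although the FLRW anomaly on which it was based is removable.

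The closest precedent for our method is the work of Hollands and Wald \cite{HW05}, who showed that the Leibniz rule conflicts with the scalar wave equation inside Wick products; see also \cite{Wald78}. For $D=2$ our obstruction is theirs. Their four-dimensional obstruction involves $\varphi\Box\varphi$, which is not a function of $F=d\varphi$, and for $D>2$ they show that $\nabla_\mu\varphi\,\Box\varphi$ can be set to zero. A different obstruction is therefore needed to decide duality. We also use the familiar relation between the scale dependence of Casimir energies and heat coefficients \cite{BVW}.

We use signature $(-,+,\dots,+)$, spheres have $R>0$, and $\hbar=1$. Spacetimes are oriented and globally hyperbolic. Throughout,
\be
\kappa=D/2-q .
\ee

\section{Renormalization schemes and duality}\label{schemes}

In this section we define the schemes and their duality anomaly, and prove the theorem for odd $D$.

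The action $-\frac12\int F\wedge*F$ gives the commutator $[F(x),F(x')]=i\,dd'G(x,x')$. Here $G$ is the causal propagator of the Hodge wave operator, and a prime denotes action on $x'$. By a state we mean a Hadamard two-point function $\omega(x,x')$. It solves both field equations in each argument and has the above commutator. Its wave front set contains only pairs of null covectors, of positive frequency at $x$ and negative frequency at $x'$ \cite{Rad,SV}.

For any bi-form we write $\omega^\star=*\,*'\omega$, so that $\omega^{\star\star}=\omega$. If $\omega$ is a state of the $q$-form, then $\omega^\star$ is a state of the $(D-q)$-form. To check the commutator, note that $dd'G$ is the kernel of $d\delta G$, where $\delta$ is the codifferential. Conjugation by $*$ turns this operator into $\delta dG=-d\delta G$. The sign is compensated because $*$ reverses the Lorentzian inner product of forms.

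The Hadamard parametrix of $F$ is
\be\label{H}
H_\mu=dd'\big[U\sigma^{1-D/2}+V\ln(\mu^2\sigma)\big],
\ee
where $\sigma$ is half the squared geodesic distance, with the usual $i\epsilon$ prescription. $U$ and $V$ are the Hadamard coefficients for $(q-1)$-forms, with $V=0$ for odd $D$ and $U=0$ for $D=2$. We use the following standard facts \cite{Rad,SV,HW01}. Near the diagonal $x=x'$, $H_\mu$ obeys the same wave front condition as a state, and it has the same antisymmetric part up to a smooth kernel. The difference of any two kernels with these properties is smooth. The Taylor coefficients of $U$ and $V$ are universal polynomials in the curvature and its derivatives. Finally, for constant $s$,
\be\label{scaling}
\begin{split}
H_\mu[e^{2s}g]&=e^{-2\kappa s}H_{\mu e^s}[g],\\
H_{\mu e^s}&=H_\mu+2s\,v,\qquad v\equiv dd'V .
\end{split}
\ee
Only Taylor series on the diagonal matter for renormalization. We therefore identify smooth bi-forms that have the same Taylor series, and we always symmetrize them in $x$ and $x'$.

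Let $O$ be quadratic in $F$ and its derivatives. We write $O[W]$ for the result of replacing $F(x)F(x')$ by a smooth bi-form $W$ and taking the coincidence limit. A {\em scheme} is a rule
\be\label{W}
\langle O\rangle_\omega=O[W_\omega],\qquad W_\omega=\omega-H_\mu+S ,
\ee
where the counterterm $S$ is local and covariant. This means that, in orthonormal frames, each coincidence limit $S_{kl}=[\nabla^k\nabla'^lS]$ is a universal smooth function of the Riemann tensor and finitely many of its derivatives. Smoothness is required at zero curvature too, and dimensionful constants are allowed. The scheme is {\em standard} if each $S_{kl}$ is a polynomial of mass dimension $D+k+l$ with dimensionless coefficients, as in the axioms of \cite{HW01,HW05}. The Hadamard scheme is $S=0$.

The form (\ref{W}) is general. A prescription in which differences between states are given by point splitting differs from the Hadamard scheme by state-independent tensors $S_{kl}$. The Leibniz rule reads $\nabla S_{kl}=S_{k+1,l}+S_{k,l+1}$, and it says that these tensors are the Taylor coefficients of a single bi-form. Higher powers of $F$ are defined by Wick's formula with the same subtraction. Condition (B) is $dW_\omega=0$, and the Hadamard scheme obeys it.

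Now take one scheme for the $q$-form and another, marked by tildes, for the $(D-q)$-form. For $D=2q$ one normally takes the same scheme twice, but our obstruction does not require this. The duality anomaly is
\be\label{Delta}
\Delta\equiv W_\omega-(\tilde W_{\omega^\star})^\star=\Delta^{\rm H}+S-\tilde S^\star ,
\ee
where $\Delta^{\rm H}=\tilde H_\mu^\star-H_\mu$ is smooth by the facts quoted above. The anomaly does not depend on the state, and duality is preserved when $\Delta=0$. The quantity $\Delta_{\mu\nu}$ of \cite{ALN} corresponds to $O[\Delta]$ with $O=F_{\mu\alpha}F_\nu{}^\alpha$.

\medskip
\noindent{\bf Lemma.} {\em Let $N$, $w$ and $Y$ be smooth near the diagonal, and let $k$ be an integer.
\\(a) If $N\sigma^{-k-1/2}=Y$ at spacelike separation, the Taylor series of $Y$ vanishes.
\\(b) If $N\sigma^{-k}+w\ln\sigma=Y$ at spacelike separation, the Taylor series of $w$ vanishes.}
\medskip

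To prove this, put $x'$ at signed distance $r$ from $x$ on a spacelike geodesic, so that $\sigma=r^2/2$. In (a), the expansions of the left side for $r>0$ and $r<0$ differ by an overall sign, while those of $Y$ coincide. In (b), the terms $r^n\ln|r|$ cannot cancel against powers. Spacelike directions form an open set, so the Taylor coefficients vanish in all directions.

For odd $D$, the smooth bi-form $\Delta^{\rm H}$ has the form in (a), and hence $\Delta^{\rm H}=0$. The Hadamard schemes then obey (B) and preserve duality, which proves the theorem in odd dimensions.

For even $D$, part (b) shows that the logarithms cancel, so that $\Delta^{\rm H}=N\sigma^{-k}$ as a Taylor series. In normal coordinates $\sigma$ is a fixed quadratic form, and division by it is a linear operation. Thus $\Delta^{\rm H}$ is itself a standard counterterm, and so is $\Delta$ for any two standard schemes. In particular we may choose
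\be\label{sym}
S=-\tfrac12\Delta^{\rm H},\qquad \tilde S=\tfrac12(\Delta^{\rm H})^\star ,
\ee
which gives $\Delta=0$ in every spacetime. This scheme subtracts $\frac12(H_\mu+\tilde H_\mu^\star)$, the mean of the electric and magnetic parametrices. Condition (B) therefore cannot be omitted from the theorem.

\section{Duality anomaly in even dimensions}\label{even}

Let $D\geq4$ be even. Our aim is to find operators $O$ for which no counterterm can cancel $O[\Delta]$. We take a closed, connected, oriented Riemannian manifold $(\Sigma,h)$ of dimension $D-1$, and the spacetime
\be\label{cone}
ds^2=-dt^2+t^2h=t^2(-d\eta^2+h),\qquad t=e^\eta .
\ee
A translation of $\eta$ rescales this metric by a constant.

We decompose the field as
\be\label{EB}
F=t^{-\kappa}(d\eta\wedge E+B),
\ee
where $E$ and $B$ are forms on $\Sigma$ of degrees $q-1$ and $q$. Let $(\cdot,\cdot)$ be the $L^2$ product of $h$, let $d_h$ be the exterior derivative on $\Sigma$, and let $\delta_h$ be its adjoint. A dot denotes $\partial_\eta$. The evolution equations contained in $dF=0$ and $d{*F}=0$ are, respectively, the vanishing of
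\be\label{FM}
\mathcal F=\dot B-\kappa B-d_hE,\qquad
\mathcal M=\dot E+\kappa E+\delta_hB .
\ee
Put $L=\delta_hd_h$ on $(q-1)$-forms and $L=d_h\delta_h$ on $q$-forms, so that $L$ commutes with $d_h$ and $\delta_h$ between these degrees. We define
\be\label{Q}
Q_j=\tfrac12(E,L^jE)+\tfrac12(B,L^jB)+\kappa(d_hE,L^{j-1}B).
\ee
Here and below $j\geq1$, with $j=0$ also allowed when $\kappa=0$. In this range $Q_j$ is the integral of a local expression in $F$.

Without using any field equation, (\ref{FM}) gives
\begin{align}
&\tfrac12\partial_\eta\big[(E,L^jE)+(B,L^jB)\big]\nonumber\\
&\qquad=(\mathcal M,L^jE)+(\mathcal F,L^jB)-\kappa I_j ,\nonumber\\
&\partial_\eta(d_hE,L^{j-1}B)\nonumber\\
&\qquad=(\mathcal M,L^{j-1}\delta_hB)+(\mathcal F,L^{j-1}d_hE)+I_j ,\nonumber
\end{align}
where $I_j=(E,L^jE)-(B,L^jB)$. Hence
\be\label{balance}
\dot Q_j=X_j+Y_j ,
\ee
with
\be\label{XY}
\begin{split}
X_j&=(\mathcal M,\,L^jE+\kappa L^{j-1}\delta_hB),\\
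Y_j&=(\mathcal F,\,L^jB+\kappa L^{j-1}d_hE).
\end{split}
\ee
The derivation uses only the Leibniz rule and integration over $\Sigma$. Equation (\ref{balance}) therefore holds for expectation values in every scheme.

Classically $Q_j$ is conserved. Its renormalized value is governed by the eigenvalues $\lambda_n^2>0$ of $L$ on coexact $(q-1)$-forms. We define their heat coefficients $\A_k$ by
\be\label{heat}
\sum_ne^{-s\lambda_n^2}\sim{\rm const}+\sum_{k\geq0}\A_k\,s^{k-(D-1)/2}
\ee
as $s\to0$. In Appendix \ref{AppA} we construct a state and show that, in the Hadamard scheme,
\be\label{drift}
\partial_\eta\langle Q_j\rangle=\N_j ,
\ee
where
\be\label{Nj}
\boxed{\;\N_j=\sum_{m=0}^{j+D/2}\binom{1/2}{m}
\frac{(-\kappa^2)^m\,\A_{j+D/2-m}}{\Gamma(m-j-\frac12)}\;}
\ee
The difference of two states is a smooth solution of the field equations, on which $Q_j$ is constant. So (\ref{drift}) holds in all states.

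Thus $\langle Q_j\rangle$ changes as $\N_j\ln t$. We now show that no counterterm can produce such a logarithm. In the orthonormal frames adapted to (\ref{cone}), the components of the $a$th derivative of the Riemann tensor are $t^{-a-2}$ times functions on $\Sigma$. The components of $F$ are $t^{-D/2}$ times those of $E$ and $B$. The density of $Q_j$ is therefore a sum of components of $\nabla^kF\,\nabla^lF$, with $k+l\leq2j$, multiplied by $t^{D+k+l}$ and by functions on $\Sigma$.

For a standard counterterm, $S_{kl}$ scales as $t^{-D-k-l}$, so $Q_j[S]$ is constant. For a general counterterm,
\be
Q_j[S]=t^{D+2j}f(1/t),
\ee
with $f$ smooth on $[0,\infty)$. By Taylor's theorem, $Q_j[S]$ has an asymptotic expansion in integer powers of $t$ as $t\to\infty$, which may be differentiated term by term. The operator $\partial_\eta=t\partial_t$ annihilates its constant term. Combining this with (\ref{balance}) and (\ref{drift}), we obtain the sum rule
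\be\label{sumrule}
\langle X_j\rangle+\langle Y_j\rangle=\N_j .
\ee
It is exact in every standard scheme. In an arbitrary scheme it holds for the coefficient of $t^0$ in the late-time expansion.

Suppose now that both schemes in (\ref{Delta}) obey (B). Since $Y_j$ contains a factor of $dF$, we have $Y_j[W_\omega]=0$. Since $X_j$ contains a factor of $d{*F}$, we have $X_j[(\tilde W_{\omega^\star})^\star]=0$. It follows that
\be\label{main}
X_j[\Delta]=\N_j ,
\ee
in the same sense as (\ref{sumrule}). Duality is broken in every such pair of schemes as soon as one $\N_j$ is nonzero.

It remains to choose $\Sigma$. The heat coefficients we need are computed in Appendix \ref{AppB}. If $\kappa\neq0$, we take a flat torus of volume $\mathcal V$. Only $\A_0$ is nonzero, and
\be\label{torus}
\N_j=\binom{D-2}{q-1}\binom{1/2}{j+\frac D2}
\frac{(-\kappa^2)^{j+D/2}\,\mathcal V}{(4\pi)^{\frac{D-1}2}\Gamma(\frac{D-1}2)} .
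\ee
If $\kappa=0$, we take the product of the unit two-sphere with a flat $(D-3)$-torus of volume $\mathcal V$. Only $m=0$ contributes to (\ref{Nj}), and
\be\label{sphere}
\N_j=\binom{D-2}{q-1}
\frac{\beta_{j+D/2}\,\mathcal V}{(4\pi)^{\frac{D-3}2}\Gamma(-j-\frac12)} ,
\ee
where the $\beta_k$ are the scalar heat coefficients of the sphere, all of which are positive. Neither (\ref{torus}) nor (\ref{sphere}) vanishes for any allowed $j$. This proves the theorem for even $D\geq4$, with one obstruction for each $j$.

For example, take a scalar and its dual two-form potential in a four-dimensional flat FLRW universe with scale factor $t$. Equation (\ref{torus}) gives $\N_1=-\mathcal V/(64\pi^2)$. The composite operators of the two theories cannot all be matched, even though their partition functions can.

\section{Results for the electromagnetic field}\label{maxwell}

We now set $D=4$ and $q=2$, and use one scheme obeying (B) on both sides of the duality.

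In the spacetimes (\ref{cone}) the anomaly can be expressed through equal-time observables that do not vanish on classical solutions. Since $\kappa=0$,
\be
X_j=\tfrac12\partial_\eta(E,L^jE)+P_j,\qquad P_j=(d_hE,L^jB).
\ee
In a standard scheme $\Delta$ is a standard counterterm, so $(E,L^jE)[\Delta]$ is constant. Equation (\ref{main}) then gives $P_j[\Delta]=\N_j$. In terms of the fields, curl and volume measured by comoving observers,
\be
P_j=-t^{2j+2}\int dV\,\vec B\cdot(\nabla\times)^{2j+1}\vec E .
\ee
The curl is symmetric on a closed manifold, so $P_j$ changes sign under $\vec E\to\vec B$, $\vec B\to-\vec E$. In a state with $\omega^\star=\omega$ we therefore have $P_j[\Delta]=2\langle P_j\rangle$. Such states exist, since any $\omega$ can be averaged with $\omega^\star$. We conclude that
\be\label{tower}
\Big\langle\int\! dV\,\vec B\cdot(\nabla\times)^{2j+1}\vec E\Big\rangle
=\frac{-\A_{j+2}}{2\,\Gamma(-j-\frac12)\,t^{2j+2}} .
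\ee

For $j=0$, Appendix \ref{AppB} gives
\be\label{N0}
\N_0=-\frac{\A_2}{2\sqrt\pi}=-\frac1{80\pi^2}\int_\Sigma dV_h\;r_{ab}r^{ab},
\ee
where $r_{ab}$ is the traceless Ricci tensor of $h$. The Weyl tensor of (\ref{cone}) satisfies $C^2\equiv C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}=2r_{ab}r^{ab}/t^4$, and Eq.~(\ref{headline}) follows. The Pontryagin density vanishes because (\ref{cone}) is conformal to a static metric.

According to (\ref{N0}), duality is necessarily broken unless $r_{ab}=0$. In that case $h$ has constant curvature and the spacetime is FLRW. This exception is real. In Appendix \ref{AppC} we construct a standard scheme that is defined and obeys (B) in all spacetimes, and for which
\be\label{normal}
W_\omega=\omega-\omega_0
\ee
in every conformally flat spacetime. Here $\omega_0$ is the Minkowski vacuum of any conformally flat chart. Since $\omega_0^\star=\omega_0$, this scheme has $\Delta=0$ in those spacetimes, for all operators at once. We thus have a complete criterion: {\em a scheme obeying} (B) {\em can preserve duality in the spacetime} (\ref{cone}) {\em if and only if $h$ has constant curvature.}

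In particular, (\ref{normal}) gives $\langle\vec E^2\rangle=\langle\vec B^2\rangle=0$ in the conformal vacuum of any spatially flat FLRW universe. The nonzero values in \cite{ALN}, including the de Sitter value also found in \cite{Campanelli}, depend on the scheme. The trace anomaly is unaffected, because the conserved stress tensor differs from the renormalized Maxwell tensor by a local term.

The anomaly with one derivative also has an unambiguous local form in vacuum spacetimes. The Maxwell tensor $T^{\rm M}_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\frac14g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}$ is traceless and satisfies the identity
\be\label{divT}
\nabla^\mu T^{\rm M}_{\mu\nu}=F_\nu{}^\alpha\nabla^\mu F_{\mu\alpha}-\tfrac12F^{\mu\alpha}(dF)_{\nu\mu\alpha}.
\ee
We use the following known result \cite{Adler,BO}. There is a symmetric curvature tensor $K_{\mu\nu}$ of dimension four such that $\langle T^{\rm M}_{\mu\nu}\rangle+K_{\mu\nu}$ is conserved, and its trace for $R_{\mu\nu}=0$ is $-13\,C^2/(2880\pi^2)$. Passing to another standard scheme changes only the traceless part of $K_{\mu\nu}$.

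For $R_{\mu\nu}=0$ that traceless part vanishes. Indeed, a traceless symmetric tensor belongs to the Lorentz representation $(1,1)$. Products of two Weyl spinors contain only $(0,0)$, $(2,0)$, $(4,0)$, $(2,2)$ and their conjugates. Second derivatives of the Weyl spinor add only $(3,1)$ and its conjugate. Hence $K_{\mu\nu}=\frac14g_{\mu\nu}K^\alpha{}_\alpha$, and (\ref{divT}) together with (B) gives
\begin{multline}\label{vacuum}
\langle F_\nu{}^\alpha\nabla^\mu F_{\mu\alpha}\rangle
-\langle{}^*\!F_\nu{}^\alpha\nabla^\mu\,{}^*\!F_{\mu\alpha}\rangle\\
=\frac{13}{11520\pi^2}\nabla_\nu C^2 ,
\end{multline}
in every state and every standard scheme obeying (B). In the Schwarzschild spacetime $C^2=48M^2/r^6$, and the radial component of (\ref{vacuum}) is $-13M^2/(40\pi^2r^7)$.

\section{Duality anomaly in two dimensions}\label{2D}

The only case left is $D=2$, $q=1$. Here the metric (\ref{cone}) is flat, and we use instead the obstruction of \cite{HW05}. The traceless tensor $\Theta_{\mu\nu}=F_\mu F_\nu-\frac12g_{\mu\nu}F^\alpha F_\alpha$ satisfies
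\be
\nabla^\mu\Theta_{\mu\nu}=F_\nu\nabla^\mu F_\mu+F^\mu(dF)_{\mu\nu}.
\ee
If two schemes obeyed (B) and preserved duality, both terms on the right would have zero expectation value. In the Hadamard scheme, however, it is known \cite{DF,ALN} that
\be\label{2d}
\nabla^\mu\langle\Theta_{\mu\nu}\rangle=-\frac1{48\pi}\nabla_\nu R
\ee
in our conventions.

A change of scheme adds to $\langle\Theta_{\mu\nu}\rangle$ a traceless symmetric tensor $K_{\mu\nu}$ that depends smoothly on $R$ and its derivatives. By Lorentz covariance, $K_{\mu\nu}$ vanishes when those derivatives do. Replace $g$ by $\ell^2g$ and let $\ell\to\infty$. The frame components of $K_{\mu\nu}$ are then $O(\ell^{-3})$, and those of its divergence are $O(\ell^{-4})$. They cannot cancel (\ref{2d}), which scales as $\ell^{-3}$ and is nonzero wherever $\nabla R\neq0$. This completes the proof of the theorem.

\section{Conclusions and final comments}

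In even dimensions, local and covariant renormalization cannot respect the Leibniz rule, the Bianchi identity and electric-magnetic duality together. In odd dimensions it can. This holds for free field strengths of every degree, whether or not they are conformally invariant.

The sum rule (\ref{sumrule}) explains the conflict. Renormalization gives the classically conserved quantities $Q_j$ a logarithmic time dependence, so at least one field equation must fail inside products. A scheme built on the potential of $F$ places the whole failure in $d{*F}=0$. A scheme built on the dual potential places it in $dF=0$, and the symmetric scheme (\ref{sym}) divides it equally. The total is $\N_j$ in each case. This resembles the choice between vector and axial current conservation in the chiral anomaly. For the Maxwell field the first obstruction is tied to the trace anomaly, as the derivation of (\ref{vacuum}) shows, while the others involve higher heat coefficients.

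Our results concern Wick products of free fields. They do not cover prescriptions that abandon the Leibniz rule, or counterterms such as $R^2\ln|R|$ that are not smooth at zero curvature. We have identified the backgrounds in which the Maxwell anomaly is removable within the family (\ref{cone}). The same classification among all spacetimes remains open.

\appendix

\section{Hadamard renormalization of $Q_j$}\label{AppA}

Here we derive Eqs.~(\ref{drift}) and (\ref{Nj}).

{\em The state.} Let $\psi_n$ be a real orthonormal basis of coexact $(q-1)$-forms with $L\psi_n=\lambda_n^2\psi_n$. The fields
\be
B=\sum_nu_n\,d_h\psi_n,\qquad E=\sum_n(\dot u_n-\kappa u_n)\psi_n
\ee
satisfy $d_hB=0=\delta_hE$. They satisfy $\mathcal F=\mathcal M=0$ provided that
\be
\ddot u_n+\nu_n^2u_n=0,\qquad \nu_n^2=\lambda_n^2-\kappa^2 .
\ee
We quantize the $u_n$ as independent oscillators with $[u_n,\dot u_n]=i$. At equal times $[E,E]=[B,B]=0$. Moreover $[B,E]$ is the kernel of $i\,d_h$, because $d_h$ annihilates the closed forms omitted from the sum. These are the canonical commutation relations, and they fix the commutator at all times.

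We put each oscillator with $\lambda_n>|\kappa|$ in its ground state,
\be\label{uu}
\langle u_n(\eta)u_n(\eta')\rangle=\frac{e^{-i\nu_n(\eta-\eta')}}{2\nu_n},
\ee
and the finitely many others in any Gaussian state. Accordingly $\omega=\omega_>+\omega_<$. The part $\omega_<$ is a smooth solution of the field equations, so it contributes a constant to $\langle Q_j\rangle$.

The part $\omega_>$ converges as a distribution, since the eigenfunctions and their derivatives grow polynomially in $\lambda_n$. In the variables $E,B$ it depends on time only through $\eta-\eta'$, with positive frequencies. In its wave front set, the frequencies at $x$ and $x'$ are therefore opposite, and the first is non-negative. The field equations force each covector to be null or zero. If one of them were zero, the other would have zero frequency and would vanish too. Hence $\omega$ is a Hadamard state.

{\em Time dependence.} The translation $\eta\to\eta+s$ multiplies the metric by $e^{2s}$. The factor $e^{-2\kappa s}$ in (\ref{scaling}) is absorbed by the factors $t^{-\kappa}$ in (\ref{EB}). In the variables $E,B$ we thus have
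\be
H_\mu(\eta+s,\eta'+s)=H_\mu(\eta,\eta')+2s\,v(\eta,\eta'),
\ee
while $\omega_>$ is invariant. It follows that
\be\label{driftv}
\partial_\eta\langle Q_j\rangle=-2v_j,\qquad v_j\equiv Q_j[v]\big|_{\eta=0}.
\ee

{\em The coefficient $v_j$.} We split the two fields in the symmetric bilinear form (\ref{Q}), placing them at times $\eta=\tau$ and $\eta'=0$ and at the same point of $\Sigma$. Writing $u=u_n(\tau)$ and $u'=u_n(0)$, the $n$th mode contributes $\frac12\lambda_n^{2j}$ times
\begin{multline}
(\dot u-\kappa u)(\dot u'-\kappa u')+\lambda_n^2uu'+\kappa(\dot u-\kappa u)u'\\
+\kappa u(\dot u'-\kappa u')=\dot u\dot u'+\nu_n^2uu' .
\end{multline}
By (\ref{uu}), the split operator evaluated on $\omega_>$ is the tempered distribution
\be\label{modesum}
\Phi(\tau)=\frac12{\sum_n}'\lambda_n^{2j}\nu_n\,e^{-i\nu_n\tau},
\ee
where the primed sum runs over $\lambda_n>|\kappa|$.

Near $\tau=0$ we can also compute $\Phi$ from $H_\mu$, since $\omega_>-H_\mu$ is smooth. The wave front condition allows both kernels to be restricted to the timelike geodesics of fixed position on $\Sigma$. There $\sigma=-\frac12(e^\tau-1-i0)^2$, so (\ref{H}) gives
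\be\label{local}
\Phi(\tau)=\sum_{k\geq1}\frac{p_k}{(\tau-i0)^k}+2w(\tau)\ln(\tau-i0)+\text{smooth}.
\ee
The sum is finite, and $w$ is smooth with $w(0)=v_j$.

We compare (\ref{modesum}) and (\ref{local}) by the usual passage from wave traces to zeta functions \cite{DG}. Integrate both against $e^{-s\kappa^2}(4\pi s)^{-1/2}e^{-\tau^2/4s}$ and let $s\to0$. The region away from $\tau=0$ contributes $O(s^\infty)$. The poles are homogeneous distributions and give pure powers of $s^{1/2}$. Hence
\begin{multline}\label{gauss}
\frac12{\sum_n}'\lambda_n^{2j}\nu_n\,e^{-s\lambda_n^2}\\
=\sum_{k\geq0}p'_k\,s^{-k/2}+v_j\ln s+O(s^{1/2}\ln s),
\end{multline}
again with a finite sum. Define, for large ${\rm Re}\,z$,
\be
Z(z)=\frac12{\sum_n}'\lambda_n^{2j-2z}\sqrt{\lambda_n^2-\kappa^2}.
\ee
The Mellin transform of the left side of (\ref{gauss}) is $\Gamma(z)Z(z)$. Since $\int_0^1ds\,s^{z-1}\ln s=-1/z^2$, the continuation of $Z$ has residue $-v_j$ at $z=0$. By (\ref{driftv}),
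\be\label{res}
\partial_\eta\langle Q_j\rangle=2\,{\rm Res}_{z=0}\,Z(z).
\ee

Finally, let $\zeta(z)=\sum_n\lambda_n^{-2z}$. Expanding the square root gives
\be
2Z(z)=\sum_{m=0}^{j+D/2}\binom{1/2}{m}(-\kappa^2)^m\zeta(z+m-j-\tfrac12)+\dots
\ee
The omitted part consists of finitely many modes and a sum of terms $O(\lambda_n^{-D-1-2z})$. By Weyl's law it is holomorphic near $z=0$. By (\ref{heat}), $\zeta$ has residue $\A_k/\Gamma(z)$ at $z=\frac{D-1}2-k$. The $m$th term selects $k=j+D/2-m$, and (\ref{res}) becomes (\ref{Nj}).

\section{Heat coefficients of coexact forms}\label{AppB}

Let $\theta_p(s)$ be the heat trace of the Hodge Laplacian on $p$-forms of $\Sigma$, and let $\theta^{\rm c}_p(s)$ be its coexact part. The Hodge decomposition gives $\theta_p=\theta^{\rm c}_p+\theta^{\rm c}_{p-1}+b_p$, with $b_p$ the Betti number. Up to terms independent of $s$, therefore,
\be\label{gen}
\sum_p\theta^{\rm c}_p\,y^p=\frac1{1+y}\sum_p\theta_p\,y^p .
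\ee
The usual heat expansion \cite{Gilkey} then implies (\ref{heat}). The generating function $\sum_p\theta_py^p$ is multiplicative under products of manifolds.

For a flat $n$-torus it equals $(1+y)^n\,\mathcal V\,(4\pi s)^{-n/2}$, up to exponentially small terms. With $n=D-1$ we find
\be
\A_0=\binom{D-2}{q-1}\frac{\mathcal V}{(4\pi)^{(D-1)/2}},
\ee
and $\A_k=0$ for $k\geq1$. This gives (\ref{torus}).

For the unit two-sphere the generating function is $(1+y)^2\vartheta-2y$, where $\vartheta=\sum_l(2l+1)e^{-sl(l+1)}$. Mulholland's expansion \cite{Mulholland} reads
\be
\vartheta\sim e^{s/4}\Big[\frac1s+\sum_{n\geq0}\frac{(1-2^{-2n-1})|{\rm B}_{2n+2}|}{(n+1)!}\,s^n\Big],
\ee
with ${\rm B}_n$ the Bernoulli numbers. Thus $\vartheta\sim\sum_{k\geq0}\beta_ks^{k-1}$ with all $\beta_k>0$. For $S^2\times T^{D-3}$ the term $-2y$ affects only $\A_1$, so for $k\geq2$
\be
\A_k=\binom{D-2}{q-1}\frac{\beta_k\,\mathcal V}{(4\pi)^{(D-3)/2}} .
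\ee
This gives (\ref{sphere}).

For $D=4$ and $q=2$ we need $\theta_1-\theta_0$ on a general three-manifold. For an operator $-(\nabla^2+\mathcal E)$ with bundle curvature $\Omega_{ab}$, the coefficient of $s^{1/2}$ in the heat trace is \cite{Gilkey}
\begin{multline}
\frac{(4\pi)^{-3/2}}{360}\int dV_h\,{\rm tr}\big[60R\mathcal E+180\mathcal E^2+30\Omega_{ab}\Omega^{ab}\\
+5R^2-2R_{ab}R^{ab}+2R_{abcd}R^{abcd}\big],
\end{multline}
where the curvatures are those of $h$. For one-forms, $\mathcal E$ is minus the Ricci tensor and ${\rm tr}\,\Omega_{ab}\Omega^{ab}=-R_{abcd}R^{abcd}$. For functions both vanish. The difference of the two integrands is
\be
-50R^2+176R_{ab}R^{ab}-26R_{abcd}R^{abcd}=72\,r_{ab}r^{ab},
\ee
where we used $R_{abcd}R^{abcd}=4R_{ab}R^{ab}-R^2$. Hence $\A_2=\frac15(4\pi)^{-3/2}\int dV_h\,r_{ab}r^{ab}$, which is (\ref{N0}).

As a check, $S^2\times S^1$ has $r_{ab}r^{ab}=2/3$, and $\beta_2=1/15$. Equations (\ref{N0}) and (\ref{sphere}) then both give $\N_0=-\mathcal V/(30\pi)$.

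\section{Removal of the anomaly in conformally flat spacetimes}\label{AppC}

Here we construct the scheme (\ref{normal}) for the Maxwell field. The stress tensor in the conformal vacuum is known to be a local curvature expression \cite{BC}. We first establish the same property for the whole subtracted two-point function. We then extend the result to arbitrary metrics in a way that respects (B).

{\em Locality.} Take a chart in which $g_{\mu\nu}=e^{2\phi}\eta_{\mu\nu}$, and let $\omega_0$ be the Minkowski two-point function of $F$ in this chart. The field equations, the commutator and the null cones are Weyl invariant, so $\omega_0$ is locally a Hadamard state for $g$. By Liouville's theorem, two such charts differ by a conformal transformation of Minkowski space, and this leaves $\omega_0$ invariant near the diagonal. Hence
\be
S_0=\omega_0-H_\mu
\ee
is smooth, is independent of the chart, and satisfies $dS_0=d'S_0=0$.

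Fix a point $x$. By a dilation and a special conformal transformation we can arrange $\phi=0$ and $d\phi=0$ at $x$. Write $H_\mu=N\sigma^{-3}+v\ln(\mu^2\sigma)$ and $\omega_0=N_0\sigma_0^{-3}$, where $\sigma_0$ is the flat world function. By part (b) of the Lemma, the Taylor series of $v$ vanishes. Therefore
\be
\sigma^3\sigma_0^3\,S_0=\sigma^3N_0-\sigma_0^3N
\ee
as Taylor series in $x'$. The coefficients of $\sigma$ and $N$ are polynomials in the derivatives of $\phi$ at $x$, and $\sigma=\sigma_0$ at leading order. Solving order by order shows that the coefficients of $S_0$ are such polynomials too. They are covariant under Lorentz transformations and spatial reflections. By scale covariance they have the canonical dimension.

The Schouten tensor $\Pi_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$ is
\be
\Pi_{\mu\nu}=-\partial_\mu\partial_\nu\phi+\partial_\mu\phi\,\partial_\nu\phi-\tfrac12\eta_{\mu\nu}(\partial\phi)^2 .
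\ee
By recursion, all derivatives of $\phi$ at $x$ are polynomials in the covariant derivatives of $\Pi_{\mu\nu}$. The Taylor coefficients of $S_0$ are thus parity-even curvature polynomials of the canonical dimension.

{\em A local potential.} Let $\mathsf k'$ be the homotopy operator of the Poincar\'e lemma in $x'$, taken along geodesics from $x$. Let $\mathsf k$ be the same operator with the two points exchanged. In normal coordinates they act algebraically on Taylor coefficients. Like $d$ and $d'$, they therefore preserve the class of bi-forms whose coefficients are parity-even curvature polynomials. We take $d$ and $d'$ to commute.

Set $J_1=\mathsf k'S_0$, of bidegree $(2,1)$. Then $d'J_1=S_0$ and $d'dJ_1=0$. Next set $J_2=\mathsf k'dJ_1$, of bidegree $(3,0)$. Then $d'J_2=dJ_1$ and $d'dJ_2=0$. So $dJ_2$ is independent of $x'$, and is an ordinary four-form of mass dimension four. It is built without the volume form from $\Pi_{\mu\nu}\Pi_{\alpha\beta}$, $\nabla_\mu\nabla_\nu\Pi_{\alpha\beta}$ and the metric. All such terms vanish on antisymmetrization, so $dJ_2=0$.

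It follows that $J_2=d\,\mathsf kJ_2$, and that $J_1-d'\mathsf kJ_2$ is $d$-closed. The bi-form
\be
\Lambda=\mathsf k\,(J_1-d'\mathsf kJ_2),
\ee
of bidegree $(1,1)$, then satisfies $dd'\Lambda=d'J_1=S_0$.

{\em Extension.} Choose a covariant polynomial expression for each Taylor coefficient of $\Lambda$. Use these expressions to define $\Lambda$ for an arbitrary metric, and symmetrize in $x$ and $x'$. Then $S=-dd'\Lambda$ is a standard counterterm, and it obeys (B) in every spacetime because $d^2=0$. In conformally flat spacetimes $S=-S_0$, so that $W_\omega=\omega-H_\mu-S_0=\omega-\omega_0$, as claimed.

\end{document}
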